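\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Covering stable surfaces of genus one]{A short proof that covering stable minimal surfaces of genus one are holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fraser and Schoen that a complete oriented covering stable minimal surface of genus $1$ and finite total curvature in $\R^n$ is holomorphic. The proof inserts one explicit map, built from an elliptic function, into the second variation of area. It involves no vector bundles and no curvature computation, and it needs the stability of only one double cover. A separate example shows that this cover cannot be dispensed with.
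\end{abstract}

\maketitle

\section{Introduction}

A holomorphic curve in $\C^m$ minimizes area, so it is a stable minimal surface, and so are all of its covers. For surfaces of higher codimension the Bernstein problem asks when there is a converse. We call a surface in $\R^n$ {\it holomorphic} if it is contained in an affine subspace of even dimension and is a holomorphic curve for some constant orthogonal complex structure on that subspace.

Among complete oriented stable surfaces of finite total curvature, those of genus $0$ are holomorphic by a theorem of Micallef \cite{Mi}, while Arezzo-Micallef-Pirola \cite{AMP} found examples of genus $2$ which are not. Fraser and Schoen treated genus $1$ under the hypothesis of {\it covering stability}, which asks that every finite cover be stable.

\begin{theorem}[Fraser-Schoen \cite{FS}] \label{theorem:main}
Let $\Sigma$ be a complete oriented minimal surface in $\R^n$ which has genus $1$ and finite total curvature. If $\Sigma$ is covering stable, then it is holomorphic.
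\end{theorem}

We know of three earlier proofs. The original one splits the complexified normal bundle by Atiyah's classification \cite{A} and constructs almost holomorphic sections on a tower of covers. Sagman-Thalmaier \cite{ST} pass to the universal cover of the torus and argue by induction on the Taylor coefficients of the Weierstrass data, using an instability criterion of Markovi\'c-Sagman \cite{MS}.

The third proof, which is the closest to ours, is due to Li-Wang \cite{LW} and applies more generally to parabolic surfaces of any genus. If $F$ parametrizes the surface, they multiply the normal part $a^\perp$ of the constant vector $a=F_z(p)$ by a meromorphic section of a flat line bundle with a simple pole at $p$. Two further ingredients are then needed. Stability is extended to sections twisted by a flat bundle, through approximation by bundles of finite holonomy, and the index form is evaluated by means of differential identities involving the second fundamental form.

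Our proof needs neither ingredient. It also gives a stronger statement in genus $1$, since the three proofs above all use covers of unbounded degree.

\begin{theorem} \label{theorem:one-cover}
Let $M$ be a compact Riemann surface of genus $1$, let $S\subset M$ be finite, and let $F:M\setminus S\to\R^n$ be a branched conformal minimal immersion. Suppose that for one connected unbranched covering $\pi:\hat M\to M$ of finite degree at least $2$ the map $F\circ\pi$ is stable. Then $F(M\setminus S)$ is holomorphic.
\end{theorem}

The test map is
\[
   s=f\,(a-\chi F_z),\qquad a=F_z(p),
\]
where $f$ is an elliptic function on $\hat M$ with simple poles at two points over $p$, and $\chi$ is a bump function. The normal part of $s$ is $fa^\perp$. This is the variation of Li and Wang with a function in place of their twisted section, and the idea of pairing $F_z(p)$ with a simple pole at $p$ should be credited to them. There are two new points. First, $F_z$ takes the same value at the two poles, so an ordinary function suffices and there is nothing to twist or approximate. Second, we do not project onto the normal bundle. The map $s$ is smooth and $s_{\bar z}$ is a multiple of $F_z$, and this makes one side of the stability inequality vanish pointwise.

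Fraser and Schoen asked whether stability of the surface itself is enough in genus $1$. It is not, so the degree in Theorem \ref{theorem:one-cover} cannot be lowered to $1$.

\begin{theorem} \label{theorem:example}
There is a complete embedded oriented stable minimal surface in $\R^{18}$, of genus $1$ and finite total curvature, which is not holomorphic.
\end{theorem}

Sections \ref{section:stability} and \ref{section:genus-one} contain the whole proof of Theorems \ref{theorem:main} and \ref{theorem:one-cover}. The example is given in Section \ref{section:example} and plays no part in that proof.

\section{Stable punctured surfaces in $\R^n$} \label{section:stability}

We write $(v,w)=\sum v_jw_j$ for the complex bilinear pairing on $\C^n$, so that $|v|^2=(v,\bar v)$. Let $M_0$ be a connected Riemann surface with local coordinate $z=x+iy$. A branched conformal minimal immersion $F:M_0\to\R^n$ is a nonconstant map for which $F_z$ is holomorphic and $(F_z,F_z)=0$. The branch points are the zeros of $F_z$. They are isolated, and away from them we set $\nu=F_z/|F_z|$.

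\begin{definition}
The map $F$ is {\em stable} if no compactly supported variation has negative second variation of area. It is {\em covering stable} if its lift to each finite cover of $M_0$ is stable.
\end{definition}

We use only variations supported away from the branch points. For these it makes no difference whether the variation is required to be normal, because $F$ is minimal and a tangential part is absorbed by reparametrization. The next lemma is a form of the comparison between the second variations of area and energy, for which see Ejiri-Micallef \cite{EM}. We prove it directly.

\begin{lemma} \label{lemma:stability}
Let $M$ be a compact Riemann surface, let $S\subset M$ be finite, and let $F:M\setminus S\to\R^n$ be a stable branched conformal minimal immersion. Then every smooth map $s:M\to\C^n$ satisfies
\begin{equation} \label{equation:stability}
   \int_M |(s_z,\nu)|^2\,dxdy\le\int_M\left(|s_{\bar z}|^2-|(s_{\bar z},\bar\nu)|^2\right)dxdy.
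\end{equation}
\end{lemma}

Both sides are independent of the choice of coordinate. The integrand on the right is the squared distance from $s_{\bar z}$ to the complex line spanned by $F_z$.

\begin{proof}
The area element of a map $u$ into $\R^n$ is
\[
   |u_x\wedge u_y|=2\sqrt{|u_z|^4-|(u_z,u_z)|^2}.
\]
Take $u=F+tX$, where $X$ is real and supported away from $S$ and the branch points. Since $(u_z,u_z)=2t(X_z,F_z)+O(t^2)$, the area element equals $2|u_z|^2-4t^2|(X_z,\nu)|^2+O(t^3)$. Stability therefore gives
\[
   2\int_M|(X_z,\nu)|^2\,dxdy\le\int_M|X_z|^2\,dxdy.
\]
If $s$ is supported away from the same points, we apply this to its real and imaginary parts and add. By the parallelogram law,
\[
   \int_M\left(|(s_z,\nu)|^2+|(s_{\bar z},\bar\nu)|^2\right)dxdy
   \le\frac12\int_M\left(|s_z|^2+|s_{\bar z}|^2\right)dxdy.
\]
Integration by parts shows that $\int|s_z|^2=\int|s_{\bar z}|^2$, so this is \eqref{equation:stability}.

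The restriction on the support is removed by the usual logarithmic cut-off. Fix a smooth function $\rho$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In a coordinate centered at a given point, $\eta_\epsilon=\rho(\log|z|/\log\epsilon)$ vanishes for $|z|\le\epsilon^2$, equals $1$ for $|z|\ge\epsilon$, and has Dirichlet integral $O(1/|\log\epsilon|)$. Thus $\eta_\epsilon s\to s$ in $W^{1,2}$ as $\epsilon\to0$. Both sides of \eqref{equation:stability} are continuous in $W^{1,2}$ because $|\nu|=1$. We cut off first at the points of $S$, and then at the finitely many branch points in the remaining support.
\end{proof}

\section{Surfaces of genus one with a stable cover} \label{section:genus-one}

We begin with a standard criterion for holomorphicity, which is also the last step in \cite{ST} and \cite{LW}.

\begin{proposition} \label{proposition:holomorphic}
If $(F_z(p),F_z(q))=0$ for all $p,q\in M_0$, then $F(M_0)$ is holomorphic.
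\end{proposition}

\begin{proof}
Let $V\subset\C^n$ be the complex span of the values of $F_z$. For $v\in V$ we have $(v,v)=0$, and hence $|v+\bar v|^2=2|v|^2$. So $v\mapsto v+\bar v$ is a similarity from $V$ onto an even dimensional subspace $W$ of $\R^n$, and it carries multiplication by $i$ to an orthogonal complex structure $J$ on $W$. It sends $F_z$ to $F_x$ and $iF_z$ to $F_y$. Therefore $F$ takes values in a translate of $W$, and $F_y=JF_x$.
\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem \ref{theorem:one-cover}]
Write $M=\C/\Lambda$ and $\hat M=\C/\hat\Lambda$, where $\hat\Lambda$ is a proper sublattice of $\Lambda$. We use the coordinate $z$ of $\C$ on both tori, and denote the lift of $F$ again by $F$. Fix $p\in M\setminus S$ and two distinct points $p_1,p_2\in\hat M$ over $p$. Then $F_z(p_1)=F_z(p_2)$, and we call this vector $a$.

Let $f$ be a meromorphic function on $\hat M$ with simple poles at $p_1,p_2$ and no other poles. For example, take $f(z)=\zeta(z-p_1)-\zeta(z-p_2)$, where $\zeta$ is the Weierstrass zeta function of $\hat\Lambda$. Let $\chi$ be a smooth function which equals $1$ near $p_1$ and $p_2$ and vanishes near $\pi^{-1}(S)$, and set
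\[
   s=f\,(a-\chi F_z).
\]
Near $p_j$ the second factor is holomorphic and vanishes at $p_j$, so it cancels the pole. Thus $s$ is smooth on all of $\hat M$. Its derivative
\[
   s_{\bar z}=-f\chi_{\bar z}\,F_z
\]
is a multiple of $F_z$, so the right side of \eqref{equation:stability} is zero. Lemma \ref{lemma:stability}, applied on $\hat M$, shows that $(s_z,F_z)=0$. On the other hand $(F_z,F_z)=0$ and hence $(F_{zz},F_z)=0$, so away from the poles
\[
   0=(s_z,F_z)=\big(f'a-(f\chi)_zF_z-f\chi F_{zz},\,F_z\big)=f'\,(a,F_z).
\]
As $f'$ has only finitely many zeros, $(F_z(p),F_z(q))=0$ for every $q$. The point $p$ was arbitrary, so Proposition \ref{proposition:holomorphic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
A complete oriented minimal surface of finite total curvature is conformally a compact Riemann surface $M$ with a finite set $S$ removed (\cite{Hu}, \cite{CO}). For branched surfaces this description is part of the setting of \cite[Section 2.1]{FS}. It is automatic when there are finitely many branch points, by Huber's theorem \cite{Hu} applied after a conformal smoothing of the metric near them. Here $M$ has genus $1$, so it has a connected unbranched double cover. This restricts to a double cover of $M\setminus S$, which is stable by hypothesis, and we apply Theorem \ref{theorem:one-cover}.
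\end{proof}

\begin{remark}
On the Riemann sphere the same argument works with $f=1/(z-p)$ and no cover. It yields Micallef's genus $0$ theorem, as well as the theorem of \cite{ST} that every stable branched minimal immersion of $\C$ is holomorphic.
\end{remark}

\section{A stable surface of genus one which is not holomorphic} \label{section:example}

We follow the scheme of Arezzo-Micallef \cite{AM} and of \cite{AMP}, in which a holomorphic curve is deformed by means of a quadratic relation among its derivatives, and stability is deduced from control of the nullity. In genus $1$ the curve has holomorphic normal fields other than translations. The additional step here is to choose the relation so that these remain Jacobi fields.

Let $M=\C/\Lambda$, let $\wp$ be its Weierstrass function, and consider the proper holomorphic embedding
\[
   G=(\wp,\wp',\dots,\wp^{(8)}):M\setminus\{0\}\to\C^9.
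\]
It is complete and has finite total curvature. The components of $G'$ have poles at $0$ of orders $3,\dots,11$. Hence they are linearly independent, and $G'$ spans a holomorphic line subbundle $T\subset M\times\C^9$ of degree $-11$. Let $N$ be the quotient bundle with the quotient metric, and write $[X]$ for the section of $N$ defined by a map $X:M\to\C^9$. Let $K$ be the space of smooth maps $X$ with $[X_{\bar z}]=0$, that is, with $[X]$ holomorphic.

\begin{lemma} \label{lemma:quadric}
There is a nonzero symmetric complex bilinear form $A$ on $\C^9$ such that $A(G',G')=0$ and $A(G',X_z)=0$ for all $X\in K$.
\end{lemma}

\begin{proof}
The symmetric forms make up a space of dimension $45$, and $A(G',G')$ lies in $H^0(T^{-2})$, which has dimension $22$. So the first condition leaves a space of dimension at least $23$. For $A$ in this space and a local holomorphic frame $e$ of $T$ we have $A(e,e)=A(e,e_z)=0$. If $X\in K$, then $X_{\bar z}=\mu e$ for some function $\mu$, and
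\[
   \partial_{\bar z}A(e,X_z)=A(e,(\mu e)_z)=0.
\]
Thus $A(\,\cdot\,,X_z)$ defines an element of the $11$ dimensional space $H^0(T^*)$. This element is zero when $X$ is a constant or a section of $T$, so it depends only on the class of $[X]$ in $H^0(N)/\C^9$.

No nonzero linear form annihilates $G'$, so $H^0(N^*)=0$. The Riemann-Roch theorem gives $\dim H^0(N)=\deg N=11$. The constants inject into $H^0(N)$, and the quotient has dimension $2$. The second condition therefore imposes at most $22$ linear equations on $A$, and there is a nonzero solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:example}]
For small real $t\ne0$, the inner product
\[
   g_t(v,v)=|v|^2+t\re A(v,v)
\]
makes $\C^9$ a Euclidean space of dimension $18$. It agrees with the standard inner product on each tangent plane $\C G'$. So the harmonic map $G$ is still conformal, hence minimal, and its induced metric is unchanged. The tangent planes span $\C^9$, so the only constant complex structures for which the surface is a holomorphic curve are $\pm i$. These do not preserve $g_t$. It remains to prove stability.

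Let $X$ be compactly supported in $M\setminus\{0\}$ and let $Y=G+\epsilon X$. With $\langle v,w\rangle=\sum v_j\bar w_j$ we have $Y^*g_t=\alpha|dz|^2+\re(\beta\,dz^2)$, where
\begin{align*}
   \alpha&=|Y_z|^2+|Y_{\bar z}|^2+2t\re A(Y_z,Y_{\bar z}),\\
   \beta&=2\epsilon\big(\langle G',X_{\bar z}\rangle+tA(G',X_z)\big)+O(\epsilon^2).
\end{align*}
The area element is $\sqrt{\alpha^2-|\beta|^2}$. Setting $\tau=G'/|G'|$ and expanding as in Lemma \ref{lemma:stability}, we find that the second variation is $4Q_t(X)$, where
\[
   Q_t(X)=\int_M\Big(|X_{\bar z}|^2+t\re A(X_z,X_{\bar z})
     -\big|\langle\tau,X_{\bar z}\rangle+tA(\tau,X_z)\big|^2\Big)\,dxdy.
\]
This real quadratic form is defined for all smooth $X:M\to\C^9$. For $|t|\le1$ it satisfies
\begin{equation} \label{equation:perturbation}
   Q_t(X)\ge\int_M|[X_{\bar z}]|^2\,dxdy-C|t|\int_M|dX|^2\,dxdy.
\end{equation}

We claim that $K$ lies in the kernel of $Q_t$. If $Z\in K$, then $Z_{\bar z}=\mu\tau$ for a bounded function $\mu$, and $A(\tau,Z_z)=0$ by Lemma \ref{lemma:quadric}. Integration by parts gives $\int A(Z_z,X_{\bar z})=\int A(Z_{\bar z},X_z)$. Hence the cross term in $Q_t(X+Z)$ is
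\[
   2\re\int_M\Big(\mu\langle\tau,X_{\bar z}\rangle+t\mu A(\tau,X_z)
     -\mu\big(\langle\tau,X_{\bar z}\rangle+tA(\tau,X_z)\big)\Big)\,dxdy=0,
\]
which proves the claim.

After subtracting an element of $K$, we may thus assume that $X$ is pointwise orthogonal to $T$ and that $[X]$ is $L^2$ orthogonal to $H^0(N)$. The elliptic estimate for $\bar\partial$ on $N$ then gives $\int|dX|^2\le C'\int|[X_{\bar z}]|^2$, with $C'$ independent of $X$ and $t$. By \eqref{equation:perturbation}, $Q_t\ge0$ for all sufficiently small $t$.
\end{proof}

\begin{thebibliography}{AMP}

\bibitem{AM} C. Arezzo, M. Micallef, Minimal surfaces in flat tori, {\em Geom. Funct. Anal.} {\bf 10} (2000), 679--701.

\bibitem{AMP} C. Arezzo, M. Micallef, G.~P. Pirola, Stable minimal surfaces of finite total curvature, {\em Comm. Anal. Geom.} {\bf 10} (2002), 11--22.

\bibitem{A} M.~F. Atiyah, Vector bundles over an elliptic curve, {\em Proc. London Math. Soc. (3)} {\bf 7} (1957), 414--452.

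\bibitem{CO} S.-S. Chern, R. Osserman, Complete minimal surfaces in euclidean $n$-space, {\em J. Analyse Math.} {\bf 19} (1967), 15--34.

\bibitem{EM} N. Ejiri, M. Micallef, Comparison between second variation of area and second variation of energy of a minimal surface, arXiv:0708.2188.

\bibitem{FS} A. Fraser, R. Schoen, Stability and largeness properties of minimal surfaces in higher codimension, arXiv:2303.07423.

\bibitem{Hu} A. Huber, On subharmonic functions and differential geometry in the large, {\em Comment. Math. Helv.} {\bf 32} (1957), 13--72.

\bibitem{LW} C. Li, Y. Wang, Holomorphicity and sharp systolic estimates for stable minimal surfaces, arXiv:2611.41897.

\bibitem{MS} V. Markovi\'c, N. Sagman, Minimal surfaces and the new main inequality, arXiv:2301.00249.

\bibitem{Mi} M. Micallef, Stable minimal surfaces in Euclidean space, {\em J. Differential Geom.} {\bf 19} (1984), 57--84.

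\bibitem{ST} N. Sagman, T.-R. Thalmaier, Holomorphicity of stable minimal surfaces of low genus, arXiv:2605.04399.

\end{thebibliography}

\end{document}
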